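\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\tc}{top}

\title[Triply mixed coverings of an elliptic curve]{Triply mixed coverings of an elliptic curve: Exact weights, maximal depth and a Toda equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Hahn, van Ittersum and Leid proved that the generating series of triply mixed Hurwitz numbers of an elliptic curve are quasimodular forms of mixed weight, and gave an upper bound for the weight. We study which weights actually occur. For every such series we determine the highest and the lowest weight. Every even weight in between occurs, in every genus, for classical Hurwitz numbers with arbitrary ramification profiles and for monotone and strictly monotone Hurwitz numbers. In the classical and the monotone case every component has maximal depth. For arbitrary triply mixed Hurwitz numbers we determine all weights once the number of unconstrained simple branch points is large: there is exactly one family with a missing weight. The main tool is a positivity theorem for central characters of the symmetric group, which we derive from a Toda equation.
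\end{abstract}
\maketitle

\section{Introduction}
Hurwitz numbers count branched coverings of a Riemann surface, or equivalently factorisations in the symmetric group. Monotonicity conditions on the transpositions in a factorisation lead to monotone and strictly monotone Hurwitz numbers. The \emph{triply mixed Hurwitz numbers} of \cite{HIL} combine the three kinds: they involve fixed ramification profiles $\mu=(\mu^1,\dots,\mu^n)$ together with $k$ unconstrained, $l$ monotone and $m$ strictly monotone transpositions.

When the base is an elliptic curve, their generating series with respect to the degree is a quasimodular form. In general it is not homogeneous, so it has a canonical decomposition into components of different weights. In this work we ask which of these components are non-zero.

\subsection{Previous results}
We recall the results on which we build.

\subsubsection*{Quasimodularity}
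For simply ramified coverings of genus $g$ the series is homogeneous of weight $6g-6$ \cite{Dij,KZ}. Eskin and Okounkov \cite{EO} deduced quasimodularity for arbitrary profiles from the Bloch--Okounkov theorem \cite{BO}. They also computed the leading asymptotics in the degree, which is governed by the highest weight; see also \cite{CMZ}. Hahn, van Ittersum and Leid \cite[Theorem 4.4]{HIL} showed that triply mixed series are quasimodular of mixed weight at most
\begin{equation}\label{eq:wplus}
w_+=6g-6+\sum_i\big(4\ell(\mu^i)-2|\mu^i|\big),
\end{equation}
and compared their parts of weight $w_+$. Hahn, O'Callaghan and Wahl \cite{HOW} extended quasimodularity, with the same bound, to weighted Hurwitz numbers. We know of no earlier general non-vanishing result for the lower weights.

\subsubsection*{Positivity of characters}
Kerov's conjecture states that normalised characters on cycles have non-negative coefficients as polynomials in free cumulants. It was proved, together with its extension to several cycles, by F\'eray \cite{Fer}; see also \cite{DFS}. Free cumulants are not homogeneous for the weight grading of quasimodular forms, so we need a different positivity statement.

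\subsubsection*{Toda equations}
The Toda equation for Hurwitz numbers of the sphere goes back to Pandharipande and Okounkov \cite{Pan,Oko}. Takasaki \cite{Tak} found a reduction in which the lattice variable becomes continuous. Our equations are of the same type, for a different solution.

\subsection{Results of this paper}
The precise statements are in Section~\ref{sec:triply}.

\subsubsection*{The extreme weights}
For all $\mu,k,l,m$, the bound $w_+$ is attained and the lowest weight is an explicit number $w_-$ (Theorem~\ref{thm:A}). In particular, the series of Dijkgraaf and Kaneko--Zagier are the only homogeneous ones.

\subsubsection*{Weights in every genus}
For classical Hurwitz numbers with arbitrary profiles, every even weight $w$ between $w_-$ and $w_+$ occurs, with the maximal depth $w/2$. The same holds for monotone Hurwitz numbers. Every such weight also occurs for strictly monotone Hurwitz numbers (Theorem~\ref{thm:B}).

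\subsubsection*{Weights in large genus}
The natural guess that there are never any gaps is false: if all ramification is simple and $l=m\ge2$, the weight $w_+-2$ is missing. For every fixed $\mu,l,m$ we prove that there is no other gap once $k$ is large (Theorem~\ref{thm:C}). We expect this to hold for all $k$, but outside the cases of Theorem~\ref{thm:B} we have not proved it.

\subsubsection*{Positivity of central characters}
We determine the sign of every coefficient of the cumulants of central characters, written in the Bloch--Okounkov generators (Theorem~\ref{thm:pos}).

\subsubsection*{Structure of the paper}
Section~\ref{sec:pre} fixes notation and Section~\ref{sec:triply} states the results. The positivity theorem is proved in Section~\ref{sec:pos}. Sections~\ref{sec:every} and~\ref{sec:large} treat every genus and large genus respectively. Appendix~\ref{sec:ex} contains examples.

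\section{Preliminaries}\label{sec:pre}
We write $\|\nu\|=|\nu|-\ell(\nu)$ for a partition $\nu$, and $\varsigma(z)=e^{z/2}-e^{-z/2}$. Congruences are modulo $2$.

\subsection{Shifted symmetric functions}
Define functions $Q_j$ on partitions by
\[
W_\lambda(z)=\sum_{i\ge1}e^{(\lambda_i-i+1/2)z}=\sum_{j\ge0}Q_j(\lambda)z^{j-1}.
\]
Then $Q_0=1$, $Q_1=0$, $Q_2(\lambda)=|\lambda|-\frac1{24}$, and $Q_3(\lambda)$ is the sum of the contents of $\lambda$. The algebra of shifted symmetric functions is the polynomial ring $\Lambda^*=\Q[Q_2,Q_3,\dots]$, graded by giving $Q_j$ weight $j$. Transposing $\lambda$ multiplies $Q_j$ by $(-1)^j$. We have $W_\emptyset=1/\varsigma(z)=\sum_{r\ge0}\beta_{2r}z^{2r-1}$, where $\beta_{2r}=(2^{1-2r}-1)B_{2r}/(2r)!$ has sign $(-1)^r$.

We extend $f\in\Lambda^*$ to Laurent series
\[
V=\frac1z-\sum_{j\ge1}u_jz^{j-1}
\]
by letting $f[V]$ be the value of $f$ at $Q_j=[z^{j-1}]\,e^{u_1z}V$. This is a polynomial in the $u_j$, and $f\mapsto f[V]$ preserves weights if $u_j$ has weight $j$. We have $f[W_\lambda]=f(\lambda)$ and $f[e^{cz}V]=f[V]$. For $u_1=0$ the substitution is $Q_j=-u_j$. In particular, $f[1/z]$ is the constant term of $f$.

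\subsection{Central characters}
Let $f_\nu(\lambda)=\binom{|\lambda|}{|\nu|}|C_\nu|\chi^\lambda(\nu)/\dim\lambda$ be the central characters, where $C_\nu$ is the class of type $\nu$ in $S_{|\nu|}$. They lie in $\Lambda^*$, and the coefficient of $Q_{j+1}$ in $f_{(j)}$ is $(j-1)!$ \cite{KO,IO}. Put $t_\nu=\prod_it_{\nu_i}$ and $\Phi=\sum_\nu f_\nu t_\nu$. By the Frobenius formula,
\begin{equation}\label{eq:schur}
\Phi(\lambda)=\frac{|\lambda|!}{\dim\lambda}\,s_\lambda(p_1=1+t_1,\ p_2=t_2,\ p_3=t_3,\dots).
\end{equation}
For non-empty partitions $\nu$ with no part $1$, define $K_\nu\in\Lambda^*$ by
\[
\log\Phi\big|_{t_1=0}=\sum_\nu(-1)^{\ell(\nu)}K_\nu t_\nu .
\]
For example, $K_{(2)}=-Q_3$. We write $K_{\nu,v}$ for the component of weight $v$. Then
\begin{equation}\label{eq:deg}
K_{\nu,v}=0\quad\text{unless}\quad v\le\|\nu\|+2\ \text{ and }\ v\equiv\|\nu\|.
\end{equation}
The parity follows by transposing $\lambda$. For the bound, note that $K_\nu$ is a multiple of a generalised Kerov polynomial in the free cumulants $R_j$. By \cite[Theorem 1.6]{DFS}, if a monomial $\prod R_{j_i}$ occurs, then $\sum j_i$ is the total number of cycles of $\sigma_1$ and $\sigma_2$ for some transitive factorisation $\sigma_1\sigma_2$ of a permutation of type $\nu$. This number is at most $\|\nu\|+2$ by Riemann--Hurwitz, and $R_j$ has weight at most $j$ \cite{IO}.

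Let $\pi_j(\lambda)=\sum_{\square\in\lambda}c(\square)^j$ be the power sums of the contents. Summing along rows gives $\sum_\square e^{c(\square)z}=(W_\lambda-W_\emptyset)/\varsigma(z)$. Hence
\begin{equation}\label{eq:content}
\pi_j=j!\sum_{\substack{2\le i\le j+2\\ i\equiv j}}\beta_{j+2-i}\,Q_i+\frac{(j+2^{-j-1})B_{j+2}}{(j+1)(j+2)}\qquad(j\ge1).
\end{equation}

\subsection{Quasimodular forms and connected brackets}
Let $\widetilde M=\Q[E_2,E_4,E_6]$ be the graded ring of quasimodular forms, where $E_2=1-24q-\cdots$. For $F$ homogeneous of weight $w$, let $\tc(F)$ be the coefficient of $E_2^{w/2}$. We say that $F$ has \emph{maximal depth} if $\tc(F)\ne0$. Let $\langle f\rangle_q=\sum_\lambda f(\lambda)q^{|\lambda|}\big/\sum_\lambda q^{|\lambda|}$. We use three known results.
\begin{itemize}
\item The $q$-bracket maps $\Lambda^*$ to $\widetilde M$ and preserves weights \cite{BO}.
\item Let $\theta\colon\Lambda^*\to\Q$ be the ring homomorphism with $\theta(Q_j)=(1-j)/j!$. If $f$ is homogeneous of even weight $w>0$, then by \cite[Theorem 2]{Zag}
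\begin{equation}\label{eq:zagier}
\tc\langle f\rangle_q=-\frac{(w-3)!!}{(-12)^{w/2}}\,\theta(f),\qquad\text{where }(-1)!!=1.
\end{equation}
\item The series $q,E_2,E_4,E_6$ are algebraically independent \cite{Mah}.
\end{itemize}

Let $\Lambda_+\subset\Lambda^*$ be the span of the monomials of positive weight, and let $\cA$ be the symmetric algebra of the vector space $\Lambda_+$, graded by total weight. For $f\in\Lambda^*$, write $[f]\in\cA$ for the generator corresponding to $f-f[1/z]$, and put $y_j=[Q_j]$. Note that $[Q_2^2]\neq y_2^2$. The connected bracket (see \cite{EO,CMZ}) is the weight-preserving linear map to $\widetilde M$ given on elements of positive weight by
\begin{equation}\label{eq:kappa}
\kappa([f_1]\cdots[f_s])=\sum_P(-1)^{|P|-1}(|P|-1)!\prod_{B\in P}\Big\langle\prod_{i\in B}f_i\Big\rangle_q\qquad(f_i\in\Lambda_+),
\end{equation}
where $P$ runs over the set partitions of $\{1,\dots,s\}$. Equivalently, as formal series,
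\begin{equation}\label{eq:log}
\log\langle e^f\rangle_q=f[1/z]+\kappa(e^{[f]}-1).
\end{equation}
An element $T\in\cA$ is a polynomial function $T(\varphi)$ of a linear form $\varphi$ on $\Lambda_+$. Put $\ev_\lambda(f)=f(\lambda)-f(\emptyset)$. Expanding the logarithm gives, for $d\ge1$,
\begin{equation}\label{eq:coef}
[q^d]\,\kappa(T)=\sum_{p\ge1}\frac{(-1)^{p-1}}p\sum_{\substack{\lambda^1,\dots,\lambda^p\ne\emptyset\\ |\lambda^1|+\dots+|\lambda^p|=d}}T(\ev_{\lambda^1}+\dots+\ev_{\lambda^p}).
\end{equation}

\begin{lemma}\label{lem:sign}
Let $w>0$ be even.
\begin{enumerate}
\item Let $f_1,\dots,f_s\in\Lambda_+$ be non-zero and homogeneous, of total weight $w$. Suppose that they have non-negative coefficients as polynomials in $-Q_2,-Q_3,\dots$. Then $\tc\kappa([f_1]\cdots[f_s])$ is non-zero, of sign $(-1)^{w/2+1}$.
\item If $M$ is a monomial of weight $w$ in the $y_j$, then $[q^2]\kappa(M)>0$.
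\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $w_B$ be the total weight of the $f_i$ with $i\in B$. By \eqref{eq:zagier} and \eqref{eq:kappa}, the coefficient is
\[
-(-12)^{-w/2}\prod_i\theta(f_i)\sum_P(|P|-1)!\prod_{B\in P}(w_B-3)!!,
\]
summed over those $P$ for which all $w_B$ are even. Each $\theta(f_i)$ is positive.

(2) By \eqref{eq:coef} the coefficient is $2M(\ev_{(2)})-\frac12M(2\ev_{(1)})$. We have
\[
\ev_{(2)}(Q_j)=\frac{3^{j-1}+(-1)^j}{2^{j-1}(j-1)!},\qquad 2\ev_{(1)}(Q_j)=\frac{2+2(-1)^j}{2^{j-1}(j-1)!}.
\]
The first number is positive, and the second lies between $0$ and the first.
\end{proof}

\section{Triply mixed Hurwitz numbers}\label{sec:triply}
\begin{definition}[\cite{HIL}]
Let $\mu=(\mu^1,\dots,\mu^n)$ be a tuple of non-empty partitions with no part $1$. Let $k,l,m\ge0$ and $b=k+l+m$, and assume that $b+\sum_i\|\mu^i\|=2g-2$ for an integer $g\ge2$. Then $d!\,H^d_{k,l,m}(\mu)$ is the number of tuples $(\sigma_1,\dots,\sigma_n,\tau_1,\dots,\tau_b,\alpha,\beta)$ in $S_d$ such that
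\begin{enumerate}
\item $\sigma_1\cdots\sigma_n\tau_1\cdots\tau_b=\alpha\beta\alpha^{-1}\beta^{-1}$;
\item $\sigma_i$ has cycle type $\mu^i$ apart from fixed points, and $\tau_j=(r_j\,s_j)$ with $r_j<s_j$;
\item $s_{k+1}\le\dots\le s_{k+l}$ and $s_{k+l+1}<\dots<s_b$;
\item the tuple generates a transitive group.
\end{enumerate}
We put $H=H_{k,l,m}(\mu)=\sum_{d\ge1}H^d_{k,l,m}(\mu)q^d$ and denote its component of weight $w$ by $H_w$.
\end{definition}

A profile $(2)$, or a string of length one in condition (3), is just an unconstrained transposition. We absorb these into $k$ and \emph{assume from now on that $\mu^i\ne(2)$ and $l,m\ne1$}. The \emph{blocks} of the problem are:
\begin{itemize}
\item the profiles $\mu^i$, of sizes $\|\mu^i\|$;
\item the $k$ unconstrained transpositions, each of size $1$;
\item the monotone and the strictly monotone string, if non-empty, of sizes $l$ and $m$.
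\end{itemize}
For $s\ge1$ let $\delta(s)=2$ if $s$ is even and $\delta(s)=3$ if $s$ is odd. Put $\delta(0)=0$ and $\ell(\mu)=\sum_i\ell(\mu^i)$. We define
\[
w_-=\begin{cases}0&\text{if there is only one block,}\\ 3k+\delta(l)+\delta(m)+\sum_i\delta(\|\mu^i\|)&\text{otherwise.}\end{cases}
\]
The number in \eqref{eq:wplus} equals $w_+=3b+\sum_i(|\mu^i|+\ell(\mu^i))$.

\begin{theorem}\label{thm:A}
We have $H_w=0$ unless $w_-\le w\le w_+$. The components $H_{w_-}$ and $H_{w_+}$ are non-zero and have maximal depth, and $l!\,m!\,H_{w_+}$ depends only on $\mu$ and $b$. In particular, $H$ is homogeneous if and only if $\mu=()$ and $l=m=0$.
\end{theorem}

In the version of \cite[Theorem 4.4]{HIL} cited here, a power of $2$ stands in place of $l!\,m!$. The two agree for $l,m\le2$, but in general the factor has to be $l!\,m!$.

\begin{theorem}\label{thm:B}
Let $w$ be even with $w_-\le w\le w_+$. In each of the following cases $H_w\ne0$.
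\begin{enumerate}
\item $l=m=0$ and $\mu$ is arbitrary. Here $H_w$ has maximal depth, and $\tc(H_w)$ has sign $(-1)^{k+\ell(\mu)+w/2+1}$.
\item $\mu=()$ and $m=0$. Here $H_w$ has maximal depth, and $\tc(H_w)$ has sign $(-1)^g$ if $w>0$.
\item $\mu=()$ and $l=0$. Here $[q^2]H_w$ has sign $(-1)^{(w_+-w)/2}$ if $w>0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:C}
For all $\mu,l,m$ there is a $k_0$ with the following property. If $k\ge k_0$ and $w$ is even with $w_-\le w\le w_+$, then $H_w=0$ if and only if
\[
\mu=(),\qquad l=m\ge2,\qquad w=w_+-2 .
\]
In this exceptional case $H_w=0$ for all $k$.
\end{theorem}

We first express $H$ as a connected bracket. Define elements of $\cA$ by
\begin{gather*}
\sum_\nu T_\nu t_\nu=\exp\sum_\nu[K_\nu]t_\nu,\qquad T_\mu=\prod_iT_{\mu^i},\\
\sum_lT^\le_lx^l=\exp\sum_{j\ge1}[\pi_j]\frac{x^j}j,\qquad \sum_mT^<_mx^m=\exp\sum_{j\ge1}(-1)^{j-1}[\pi_j]\frac{x^j}j .
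\end{gather*}

\begin{proposition}\label{prop:H}
We have $H=(-1)^{\ell(\mu)}\kappa\big(y_3^k\,T_\mu T_l^\le T_m^<\big)+H_0$. If there are at least two blocks, then $H_0=0$. If there is one block, then $H_0$ is the constant term of $(-1)^{\ell(\mu)}K_{\mu^1}$, of $\pi_l/l$ or of $-\pi_m/m$, according to its type.
\end{proposition}
\begin{proof}
By \cite[Proposition 4.1]{HIL}, the count without condition (4) is the sum over $\lambda\vdash d$ of $Q_3^k\,h_l\,e_m\prod_if_{\mu^i}$, where the complete and elementary symmetric functions $h_l$ and $e_m$ are evaluated at the contents of $\lambda$. When a tuple is split into orbits, the unconstrained transpositions of different orbits can be shuffled arbitrarily, while each string can be reassembled in exactly one way. By the exponential formula, $H$ is therefore the coefficient of $\frac{x_0^k}{k!}x_1^lx_2^m\prod_it^{(i)}_{\mu^i}$ in $\log\langle e^f\rangle_q$, where
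\[
f=x_0Q_3+\sum_{j\ge1}\frac{x_1^j-(-x_2)^j}j\,\pi_j+\sum_{i=1}^n\sum_\nu(-1)^{\ell(\nu)}K_\nu t^{(i)}_\nu .
\]
Now apply \eqref{eq:log}.
\end{proof}

\section{Positivity of central characters}\label{sec:pos}
The following is the main theorem of this section. We prove it in Section~\ref{sec:proofpos}.

\begin{theorem}\label{thm:pos}
Write $K_\nu$ as a polynomial in $-Q_2,-Q_3,\dots$. Every monomial of weight $v$ with $2\le v\le\|\nu\|+2$ and $v\equiv\|\nu\|$ has a strictly positive coefficient. If $\|\nu\|$ is even, the constant term is strictly negative.
\end{theorem}

\subsection{A Toda equation}
Put $\cE=\sum_jjt_j\,\partial/\partial t_j$, $K=\sum_\nu K_\nu t_\nu$ and $G=\cE K$. We regard elements of $\Lambda^*$ as polynomials in the $u_j$ via $f\mapsto f[V]$. Let
\[
D(a)=\sum_{j\ge1}\frac{a^{j-1}}{(j-1)!}\frac{\partial}{\partial u_j},\qquad\text{so that}\quad f[V\pm e^{az}]=e^{\mp D(a)}f[V],
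\]
and let $D'(a)$ be its derivative in $a$. The line $u_1=X$, $u_2=u_3=\dots=0$ plays a special role. We write $\hat f(X)=f[1/z-X]$ and
\[
U=\hat K(X+1)-2\hat K(X)+\hat K(X-1),\qquad Y=e^U-1,\qquad \hat G=\sum_iG_iX^i .
\]

\begin{proposition}\label{prop:toda}
The following identities hold:
\begin{gather}
1+D'(a)G=\exp\big(\varsigma(D(a))^2K\big),\label{eq:toda}\\
\hat G'(X)=X\,Y,\label{eq:line}\\
(\cE+1)G_0=-\sum_{j\ge2\text{ even}}\binom{j+2}2^{-1}G_j-\sum_{i,j\ge1}(-1)^i\binom{i+j}i^{-1}G_iG_j .\label{eq:const}
\end{gather}
\end{proposition}
\begin{proof}
These identities are invariant under the substitution $t_j\mapsto-t_j$, and setting $t_1=0$ commutes with $\cE$. So we may prove them with $\log\Phi$ in place of $K$. Put $\partial=\partial/\partial t_1$ and
\[
A=\frac{\partial\Phi}{\Phi},\qquad B=\frac{(\frac12\partial^2-\partial/\partial t_2)\Phi}{\Phi}.
\]
Since $s_\lambda$ is homogeneous, \eqref{eq:schur} gives
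\begin{equation}\label{eq:hom}
A=Q_2+\tfrac1{24}-G,\qquad\text{and hence}\qquad\partial A=-(\cE+1)A.
\end{equation}

\emph{Wronskians.} Let $h_r$ be the complete symmetric functions in the power sums $t_j$, and put $\psi_x=\sum_rx(x-1)\cdots(x-r+1)h_r$. For an integer $x\ge0$ this is $x!\,h_x(1+t_1,t_2,\dots)$. For $\mathbf x=(x_1,\dots,x_N)$ put
\[
V_{\mathbf x}=\frac1{e^z-1}+\sum_ie^{x_iz}.
\]
If $\{x_i\}=\{\lambda_i-i+N\}$, then $V_{\mathbf x}=e^{(N-1/2)z}W_\lambda$. With Wronskians taken in $t_1$, we have
\begin{equation}\label{eq:wr}
\Wr(\psi_{x_1},\dots,\psi_{x_N})=\prod_{i<j}(x_j-x_i)\cdot\Phi[V_{\mathbf x}].
\end{equation}
Indeed, for distinct non-negative integers $x_i$, both sides are proportional to $s_\lambda(1+t_1,t_2,\dots)$ by the Jacobi--Trudi formula, and they agree at $t=0$. The general case follows by polynomiality.

A polynomial identity in $V$ which holds at all $V_{\mathbf x}$ holds identically. This is because $u_1=\frac12-N$, while $u_2,\dots,u_{N+1}$ are algebraically independent functions of $\mathbf x$. Now insert \eqref{eq:wr} into Jacobi's identity
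\[
\Wr\big(\Wr(\psi_{\mathbf x},\psi_a),\Wr(\psi_{\mathbf x},\psi_{a'})\big)=\Wr(\psi_{\mathbf x})\Wr(\psi_{\mathbf x},\psi_a,\psi_{a'})
\]
and let $a'\to a$. We obtain
\[
\frac{\partial}{\partial a}A[V+e^{az}]=\frac{\Phi[V]\,\Phi[V+2e^{az}]}{\Phi[V+e^{az}]^2},
\]
that is, $-D'(a)A=\exp(\varsigma(D(a))^2\log\Phi)$. Since $Q_2[V]=-u_2-u_1^2/2$, equation \eqref{eq:hom} turns this into \eqref{eq:toda}.

\emph{The line.} Differentiating $f[e^{cz}V]=f[V]$ at $c=0$ and $V=1/z-X$ gives
\begin{equation}\label{eq:transl}
\hat f'(X)=X\,\frac{\partial f}{\partial u_2}[1/z-X].
\end{equation}
So \eqref{eq:line} is the case $a=0$ of \eqref{eq:toda}.

\emph{The constant term.} Let $L_{\mathbf x}$ be the monic differential operator of order $N$ in $t_1$ which annihilates all $\psi_{x_i}$. By Cramer's rule and Jacobi--Trudi, its coefficients after the leading one begin with $-s_{\lambda/(1)}/s_\lambda$ and $s_{\lambda/(1,1)}/s_\lambda$. Thus
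\[
L_{\mathbf x}=\partial^N-A[V_{\mathbf x}]\partial^{N-1}+B[V_{\mathbf x}]\partial^{N-2}-\cdots .
\]
We have $L_{(\mathbf x,a)}=(\partial-\gamma)L_{\mathbf x}$ for a series $\gamma$. Comparing coefficients gives
\[
B[V+e^{az}]=B[V]-\partial A[V]+\big(A[V+e^{az}]-A[V]\big)A[V].
\]
Differentiate this at $a=0$ and use \eqref{eq:transl}: we get $\hat B'(X)=\hat A'(X)\hat A(X+1)$. Next, put $a=0$ and $V=1/z$ in the same identity. With $\hat A=\sum A_iX^i$ this yields
\[
\partial A_0=\int_{-1}^0\hat A'(X)\big(\hat A(X+1)-A_0\big)\,dX=-\sum_{i,j\ge1}(-1)^i\binom{i+j}i^{-1}A_iA_j .
\]
By \eqref{eq:hom}, $\hat A=\frac1{24}-\frac12X^2-\hat G$ and $\partial A_0=(\cE+1)G_0-\frac1{24}$. Substituting gives \eqref{eq:const}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pos}}\label{sec:proofpos}
We write $\succeq$ for coefficientwise inequality, and a subscript $\nu$ denotes the coefficient of $t_\nu$. Define a linear operator on $\mathbb R[X]$ by
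\[
\cB X^i=\frac{(X+1)^{i+2}-2X^{i+2}+(X-1)^{i+2}}{i+2}=\sum_{r\ge0}\frac1{r+1}\binom{i+1}{2r+1}X^{i-2r}.
\]
It is triangular with non-negative entries, and its diagonal entry at $X^i$ is $i+1$. Put $S=e^U-1-U$. Equation \eqref{eq:line} gives $\cE U=\cB Y$, so
\begin{equation}\label{eq:rec}
|\nu|\,U_\nu=\cB Y_\nu,\qquad(|\nu|-\cB)Y_\nu=|\nu|\,S_\nu .
\end{equation}
By \eqref{eq:deg}, $Y_\nu$ has degree at most $\|\nu\|$ and the parity of $\|\nu\|$.

Call a monomial in $u_1,u_2,\dots$ \emph{admissible} if its weight $v$ satisfies $2\le v\le\|\nu\|+2$ and $v\equiv\|\nu\|$. By \eqref{eq:deg} and \eqref{eq:line}, every non-constant monomial in $K_\nu[V]$ is admissible. In Steps 1 and 2 we show, by induction on $\ell(\nu)$, that all admissible monomials have positive coefficients. Setting $u_1=0$ then gives the first assertion of the theorem.

\emph{Step 1: powers of $u_1$.} By \eqref{eq:line} we must show that $[X^i]Y_\nu>0$ for $0\le i\le\|\nu\|$ and $i\equiv\|\nu\|$.

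If $\nu=(j)$, then $S_\nu=0$ and $\cB Y_\nu=jY_\nu$. Solving from the top down, each of these coefficients is a positive multiple of $c=[X^{j-1}]Y_\nu$. We will see in Step 2 that $c>0$.

If $\ell(\nu)\ge2$, then $S_\nu$ is a positive combination of products of polynomials $U_\rho$ with $\ell(\rho)<\ell(\nu)$. By induction $S_\nu\succeq0$, and $S_\nu$ has degree exactly $\|\nu\|$. The eigenvalues of $\cB$ in degrees up to $\|\nu\|$ are at most $\|\nu\|+1<|\nu|$. Hence
\begin{equation}\label{eq:neumann}
Y_\nu=\sum_{r\ge0}(\cB/|\nu|)^rS_\nu ,
\end{equation}
and already $\cB S_\nu$ has all the required coefficients positive.

\emph{Step 2: the other monomials.} The coefficient of $t_\nu$ in \eqref{eq:toda} reads
\[
|\nu|\,D'(a)K_\nu=\varsigma(D(a))^2K_\nu+R_\nu .
\]
Here $R_\nu=0$ if $\ell(\nu)=1$, and $R_\nu\succeq0$ by induction otherwise. Let $M=u_iM'$ be admissible with $i\ge2$, and take the coefficient of $a^{i-2}M'$. On the left we get a positive multiple of $[M]K_\nu$. The first term on the right gives a non-negative combination of coefficients of monomials with more factors than $M$. The admissible monomial $u_1u_{i-1}M'$ enters this combination with positive multiplicity.

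By downward induction on the number of factors, $[M]K_\nu>0$ if $\ell(\nu)\ge2$. For $\nu=(j)$, the same induction shows that $[M]K_\nu$ is a positive multiple of $c$. Since $[u_{j+1}]K_{(j)}=(j-1)!$, we get $c>0$.

\emph{Step 3: the constant term.} We first prove that
\begin{equation}\label{eq:square}
Y^2\preceq2Y.
\end{equation}
Let $\cC_r$ be the closed convex cone of polynomials $p\succeq0$ with $(\cB-1)p\succeq rp$. Clearly $\cB\cC_r\subset\cC_r$. For $s\ge1$ we have $\binom{i+j+1}{2s+1}\ge\binom{i+1}{2s+1}+\binom{j+1}{2s+1}$. Therefore
\[
(\cB-1)(pp')\succeq p'(\cB-1)p+p(\cB-1)p'\qquad\text{for }p,p'\succeq0,
\]
so that $\cC_r\cC_{r'}\subset\cC_{r+r'}$. By \eqref{eq:rec} we have $Y_{(j)}\in\cC_{j-1}$. Induction using \eqref{eq:rec} and \eqref{eq:neumann} now shows that $U_\nu$, $S_\nu$ and $Y_\nu$ lie in $\cC_{\|\nu\|}$ for all $\nu$.

All parts of $\nu$ are at least $2$, so
\[
U_\nu=\frac{\cB Y_\nu}{|\nu|}\succeq\frac{\|\nu\|+1}{|\nu|}Y_\nu\succeq\tfrac12Y_\nu .
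\]
Since $\cE Y=(1+Y)\cE U$, it follows that
\[
\tfrac14\cE(Y^2)=\tfrac12Y\cE Y\preceq Y\cE U=\cE Y-\cE U\preceq\tfrac12\cE Y,
\]
which proves \eqref{eq:square}.

Now take the coefficient of $t_\nu$ in \eqref{eq:const}, with $\|\nu\|$ even. By \eqref{eq:line}, $G_1=0$ and $G_i=\frac1i[X^{i-2}]Y\succeq0$ for $i\ge2$. By parity, the only positive contributions to the right-hand side come from odd $i,j\ge3$. Group these by the even number $v=i+j-2\ge4$. Using $(i-1)!\,(j-1)!\le2(v-2)!$ and \eqref{eq:square}, we get
\[
\sum_{\substack{i+j=v+2\\ i,j\text{ odd}}}\binom{i+j}i^{-1}G_iG_j\preceq\frac{2(v-2)!}{(v+2)!}[X^{v-2}]Y^2\preceq\frac2{v-1}\binom{v+2}2^{-1}G_v .
\]
As $\frac2{v-1}<1$, this is absorbed by the term $j=v$ of the first sum in \eqref{eq:const}. The term $j=2$ of that sum contributes a strictly negative amount. Hence $\hat K_\nu(0)<0$.\qed

\section{Weights in every genus}\label{sec:every}
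We first describe the factors in Proposition~\ref{prop:H}.

\begin{lemma}\label{lem:blocks}
Let $\nu$ be a non-empty partition with no part $1$, and let $l\ge2$.
\begin{enumerate}
\item $T_\nu$ is a linear combination, with positive coefficients, of all the \emph{terms}
\[
[K_{\rho^1,v_1}]\cdots[K_{\rho^s,v_s}]\qquad\text{with}\quad\nu=\rho^1\cup\dots\cup\rho^s,\quad2\le v_i\le\|\rho^i\|+2,\quad v_i\equiv\|\rho^i\|.
\]
The weights of these terms are $\delta(\|\nu\|),\delta(\|\nu\|)+2,\dots,|\nu|+\ell(\nu)$.
\item $T_l^\le$ and $T_l^<$ are polynomials in the $y_j$. In either of them, $y_{j_1}\cdots y_{j_s}$ occurs if and only if there is a composition $l=l_1+\dots+l_s$ with $j_i\le l_i+2$ and $j_i\equiv l_i$. If this monomial has weight $v$, its coefficient has sign $(-1)^{(l-v)/2+s}$ in $T_l^\le$ and sign $(-1)^{(3l-v)/2}$ in $T_l^<$. The weights which occur are $\delta(l),\delta(l)+2,\dots,3l$.
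\item In all cases, the component of lowest weight is a non-zero multiple of $y_2$ or $y_3$. Up to weights below $3l-2$,
\[
l!\,T_l^\le=y_3^l+l(l-1)y_4y_3^{l-2}+\cdots,\qquad l!\,T_l^<=y_3^l-l(l-1)y_4y_3^{l-2}+\cdots.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Expand the exponentials, using Theorem~\ref{thm:pos} and \eqref{eq:content}. The coefficient of $y_i$ in $[\pi_j]$ has sign $(-1)^{(j-i)/2+1}$. So all contributions to a monomial in (2) have the stated sign.

Let $r$ be the size of the block. Products with one factor give all weights from $\delta(r)$ to $r+2$. Products with $s$ factors have weight at most $r+2s$, and this value is attained. Products with at least two factors have weight at least $4$. Together with $[\pi_1]=y_3$ and $[\pi_2]=2y_4-y_2/12$, this gives the remaining claims.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The range of weights follows from Proposition~\ref{prop:H} and Lemma~\ref{lem:blocks}. The component $H_{w_+}$ is $(-1)^{\ell(\mu)}/(l!\,m!)$ times the bracket of $y_3^b$ multiplied by the highest component of $T_\mu$. It has maximal depth by Theorem~\ref{thm:pos} and Lemma~\ref{lem:sign}(1).

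If there are at least two blocks, $H_{w_-}$ is a non-zero multiple of the bracket of a monomial in $y_2$ and $y_3$, and Lemma~\ref{lem:sign}(1) applies again. If there is only one block, its size is even, and $H_0\ne0$ by Theorem~\ref{thm:pos} or \eqref{eq:content}. Finally, $w_-=w_+$ exactly when all blocks have size $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
For $w=0$ use Theorem~\ref{thm:A}; the sign in (1) is given by Theorem~\ref{thm:pos}. For $w>0$, Proposition~\ref{prop:H} and Lemma~\ref{lem:blocks} express $H_w$ as a non-empty sum of brackets. We show that they cannot cancel.

(1) We have $H_w=(-1)^{k+\ell(\mu)}\kappa(T)$, where $T$ is the component of weight $w$ of $[-Q_3]^kT_\mu$. By Theorem~\ref{thm:pos}, Lemma~\ref{lem:sign}(1) applies to every term of $T$.

(2) The case $l=0$ is covered by (1). For $l\ge2$, let $M$ be a monomial of $T_l^\le$ with $s$ factors and weight $w-3k$. Its coefficient has sign $(-1)^{(l+3k-w)/2+s}$, and $\tc\kappa(y_3^kM)$ has sign $(-1)^{k+s+w/2+1}$. The product of these signs is $(-1)^{(k+l)/2+1}=(-1)^g$.

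(3) All monomials of weight $w$ in $y_3^kT_m^<$ have coefficients of sign $(-1)^{(w_+-w)/2}$. Apply Lemma~\ref{lem:sign}(2).
\end{proof}

\section{Weights in large genus}\label{sec:large}
When monotone strings are combined with other blocks, the signs above no longer agree. In this section we show that for large $k$ a cancellation between brackets forces an algebraic identity in $\cA$. We then rule out such identities.

\subsection{Partitions with long rows}
For real $x$, let $\chi_x$ be the restriction to $\Lambda_+$ of the ring homomorphism on $\Lambda^*$ given by
\[
-Q_j\longmapsto\frac{jx^{j-1}-1}{j!}.
\]

\begin{proposition}\label{prop:rows}
Let $T\in\cA$ be homogeneous of weight $w>0$. Suppose that $\kappa(y_3^kT)=0$ for infinitely many $k\equiv w$. Then $T(\varphi)=0$ for every $\varphi$ in the linear span of the $\chi_x$.
\end{proposition}
\begin{proof}
Let $N(d,c)$ be the part of the sum \eqref{eq:coef} for $T$ which comes from tuples with $\sum_iQ_3(\lambda^i)=c$. Transposition gives $N(d,-c)=(-1)^wN(d,c)$. Hence $[q^d]\kappa(y_3^kT)=2\sum_{c>0}N(d,c)c^k$ for positive $k\equiv w$. Letting $k\to\infty$, we find that $N(d,c)=0$ for all $c>0$.

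\emph{Step 1: isolating long rows.} We use modified Frobenius coordinates. The \emph{arms} of $\lambda$ are the positive numbers among the $\lambda_i-i+\frac12$, and its \emph{legs} are the arms of its transpose. For a tuple of partitions, $d$ is the sum of all arms and legs, and $2c$ is the sum of the squares of the arms minus the sum of the squares of the legs.

Fix $r\ge1$ and $h\ge0$ with $h\in\frac r2+\mathbb Z$. Choose $a_1,\dots,a_r\in\frac12+\mathbb Z$ with
\begin{equation}\label{eq:hier}
a_i>5(1+h+a_{i+1}+\dots+a_r)^2\qquad(1\le i\le r).
\end{equation}
We claim that a tuple of total size $d=h+\sum a_i$ satisfies $|2c-\sum a_i^2|\le h^2$ if and only if $a_1,\dots,a_r$ are among its arms.

The ``if'' part is clear. Conversely, let $a$ be the largest arm and put $s=d-a_1$. Then $|2c-a_1^2|\le s^2$ and $2c\le ad$, so $a\ge a_1-s$. The other arms and legs thus have sum at most $2s$, which gives $|2c-a^2|\le4s^2$. Therefore $|a^2-a_1^2|\le5s^2<a_1$, and so $a=a_1$. Remove this arm and repeat.

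All these values of $c$ are positive. So the part of \eqref{eq:coef} coming from tuples of size $d$ with $a_1,\dots,a_r$ among their arms vanishes.

\emph{Step 2: generating series.} Let $f=\sum s_if_i$, where the $f_i$ are the monomials in $\Lambda_+$ of weight at most $w$ and the $s_i$ are formal variables. Let $\partial_T$ be the operator which substitutes $\partial/\partial s_i$ for $[f_i]$ in $T$ and then sets $s=0$. Thus $\partial_Te^{\varphi(f)}=T(\varphi)$.

In a tuple as in Step 1, each partition $\lambda$ consists of rows with arms $a_i$, for $i$ in some subset $B\subset\{1,\dots,r\}$, on top of a partition $\rho$ with $|\rho|\le h$. Then
\[
|\lambda|=\sum_{i\in B}a_i+\frac{|B|^2}2+|\rho|,\qquad W_\lambda=\sum_{i\in B}e^{a_iz}+e^{-|B|z}W_\rho .
\]
By \eqref{eq:hier}, every $\rho$ with $|\rho|\le h$ fits under these rows. Put
\[
Z_B=q^{|B|^2/2}\sum_\rho q^{|\rho|}\exp f\Big[\sum_{i\in B}e^{a_iz}+e^{-|B|z}W_\rho\Big].
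\]
Step 1 says that the coefficient of $q^h$ vanishes in
\begin{equation}\label{eq:Z}
\partial_T\,[\xi_1\cdots\xi_r]\log\sum_BZ_B\prod_{i\in B}\xi_i=\partial_T\sum_P(-1)^{|P|-1}(|P|-1)!\prod_{B\in P}\frac{Z_B}{Z_\emptyset},
\end{equation}
where $P$ runs over the set partitions of $\{1,\dots,r\}$. This coefficient is a polynomial in the $a_i$, and the points \eqref{eq:hier} are Zariski dense. As $h$ was arbitrary, \eqref{eq:Z} vanishes identically in $q$ and the $a_i$.

\emph{Step 3: separating the terms.} By the Bloch--Okounkov theorem, the summand of $P$ lies in $q^{\sum_B|B|^2/2}\,\widetilde M[a_1,\dots,a_r]$. Only the partition into singletons has $\sum_B|B|^2=r$. By Mahler's theorem its summand vanishes on its own:
\[
\partial_T\prod_{i=1}^r\frac{\big\langle\exp f[e^{a_iz}+e^{-z}W_\rho]\big\rangle_q}{\langle e^f\rangle_q}=0,
\]
where the bracket in the numerator averages over $\rho$. Projection to weight $0$ is a ring homomorphism $\widetilde M\to\Q$, and it replaces $W_\rho$ by $1/z$. So
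\[
T(\phi_{a_1}+\dots+\phi_{a_r})=0,\qquad\text{where }\phi_a(F)=F[e^{az}+e^{-z}/z]\text{ for }F\in\Lambda_+ .
\]
Repeating the $a_i$, we see that $T$ vanishes on all positive integer combinations of the $\phi_a$, and hence on their span. Finally, $\phi_{-x}(F)=(-1)^v\chi_x(F)$ for $F$ of weight $v$. Since $T$ is homogeneous, the result follows.
\end{proof}

We work in bounded weight, so the span of the $\chi_x$ contains $\chi=\int_0^1\chi_x\,dx$. The polynomials $jx^{j-1}-1$ with $j\ge2$ are linearly independent, so the span also contains forms $\chi^{(j)}$ with $\chi^{(j)}(Q_i)=\delta_{ij}$.

\begin{lemma}\label{lem:chi}
We have $\chi(Q_j)=0$ for all $j\ge2$. Moreover, $\chi(K_{\nu,v})>0$ if $4\le v\le\|\nu\|+2$ and $v\equiv\|\nu\|$.
\end{lemma}
\begin{proof}
For $j\ge1$ put $p_j=((j+1)x^j-1)/j$, which is a positive multiple of $\chi_x(-Q_{j+1})$. Then $p_j(1)=1$ and $xp_j'=jp_j+1$. Let $J=\int_0^1p_{j_1}\cdots p_{j_s}\,dx$, and let $J_i$ be the same integral with the $i$-th factor omitted. Integrating the derivative of $xp_{j_1}\cdots p_{j_s}$ gives
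\[
(1+j_1+\dots+j_s)J=1-(J_1+\dots+J_s).
\]
By induction on $s$ we get $0\le J\le1/(s+1)$. Moreover, $J=0$ for $s=1$ and $J>0$ for $s=2$. Now apply Theorem~\ref{thm:pos}, noting that $(-Q_2)(-Q_{v-2})$ has a positive coefficient in $K_{\nu,v}$.
\end{proof}

\subsection{Two combinatorial lemmas}
Put $T'=T_l^\le T_m^<$ and $L=l+m$. Let $T'_v$ be the component of weight $v$.

\begin{lemma}\label{lem:two}
Let $\delta(l)+\delta(m)\le v\le3L$ and $v\equiv L$. Then $T'_v=0$ if and only if $l=m\ge2$ and $v=3L-2$. If $l=m\ge2$, then $T'_{3L}$ is a multiple of $y_3^L$, while $T'_{3L-4}$ involves $y_4$ or $y_5$.
\end{lemma}
\begin{proof}
If $lm=0$, use Lemma~\ref{lem:blocks}. So let $l,m\ge2$. By Lemma~\ref{lem:blocks}(3),
\[
l!\,m!\,T'_{3L-2}=\big(l(l-1)-m(m-1)\big)y_4y_3^{L-2},
\]
which settles this weight.

Consider the product of a monomial of $T_l^\le$ having $s'$ factors with a monomial of $T_m^<$. If it has weight $v$, its sign is $(-1)^{(l+3m-v)/2+s'}$. So a monomial of $T'$ suffers no cancellation when it determines the parity of $s'$. This happens in two cases.
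\begin{itemize}
\item Monomials with two factors have $s'=1$. They give all weights from $\delta(l)+\delta(m)$ to $L+4$.
\item Monomials in $y_3,y_5,y_7,\dots$ have $s'\equiv l$. Those with $s$ factors give the weights $3s,3s+2,\dots,L+2s$. Here $s\equiv L$ and $s_0\le s\le L$, where $s_0-2$ is the number of even numbers among $l,m$. Together these give all weights from $3s_0$ to $3L$ except $3L-2$.
\end{itemize}
We have $3s_0\le L+6$ unless $l=m=2$, and in that case the only weight not covered is $10=3L-2$. For $l=m$, the component $T'_{3L-4}$ contains $y_4^2$ if $l=2$, and $y_5y_3^{L-3}$ if $l\ge3$.
\end{proof}

A term of $T_\mu$ is a product of terms of the $T_{\mu^i}$, as in Lemma~\ref{lem:blocks}(1). Call a factor $[K_{\rho,v}]$ \emph{big} if $v\ge4$. Let $\omega(v)$ be the largest total weight of the big factors in a term of $T_\mu$ of weight $v$.

\begin{lemma}\label{lem:uni}
On the progression of weights of $T_\mu$, the function $\omega$ increases strictly up to some point $v^*$ and decreases strictly after it.
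\end{lemma}
\begin{proof}
First let $\mu$ consist of one profile $\nu\ne(2)$. Let $N\ge1$ be the number of parts at least $3$ plus half the number of parts equal to $2$, rounded down. This is the largest number of disjoint non-empty subpartitions of $\nu$ different from $(2)$. Put $v^*=\|\nu\|+2N$.

At the lowest weight, $\omega=0$. For $4\le v\le v^*$ we have $\omega(v)=v$. Indeed, if $v\le\|\nu\|+2$ we use one factor. If $v=\|\nu\|+2s$ with $s\le N$, we split $\nu$ into $s$ subpartitions different from $(2)$ and take the highest weight in each.

For $v>v^*$, an optimal term has more than $N$ factors, so it contains $[K_{(2),3}]$. If it contains two such factors, replacing them by $[K_{(2,2),4}]$ shows that $\omega(v-2)>\omega(v)$. Otherwise it has $N+1$ factors. Then $v=v^*+2$ and $\omega(v)\le v-3<\omega(v^*)$.

In general, $\omega(v)=\max\sum_i\omega_i(v_i)$ over $\sum_iv_i=v$, where $\omega_i$ and $v_i^*$ belong to $\mu^i$. Put $v^*=\sum_iv_i^*$. If $v<v^*$, an optimal choice has some $v_i<v_i^*$, and raising this $v_i$ by $2$ increases the sum. If $v>v^*$, we lower some $v_i>v_i^*$ instead.
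\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}
The case $l=m=0$ is Theorem~\ref{thm:B}(1), so we assume $L>0$. Let $T^{(w)}$ be the component of weight $w$ of $T_\mu T'$, where $w$ is in the range given by Lemma~\ref{lem:blocks}. Then $H_{3k+w}=\pm\kappa(y_3^kT^{(w)})$. In the exceptional case $T^{(w)}=0$ by Lemma~\ref{lem:two}, so the component vanishes for all $k$.

There are finitely many $w$. By Proposition~\ref{prop:rows}, it suffices to show in all other cases that $T^{(w)}$ does not vanish identically at
\[
\varphi=\chi+\sum_j\varepsilon^j\eta_j\chi^{(j)},
\]
where $\varepsilon$ and the $\eta_j$ are parameters. By Lemma~\ref{lem:chi} we have $\varphi(Q_j)=\varepsilon^j\eta_j$. Hence $T'_v(\varphi)=\varepsilon^vT'_v(\eta)$, where $T'_v(\eta)$ is obtained by substituting $\eta_j$ for $y_j$. For $\mu=()$ we conclude by Lemma~\ref{lem:two}.

Let $\mu\ne()$. By Lemma~\ref{lem:chi}, the value at $\varphi$ of a big factor is a positive number plus $O(\varepsilon)$. The value of a factor of weight $j\in\{2,3\}$ is a positive multiple of $-\varepsilon^j\eta_j$. So the component of weight $v$ of $T_\mu$ takes the value
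\[
\varepsilon^{v-\omega(v)}\big(C_v+O(\varepsilon)\big),
\]
where $C_v$ is a non-zero polynomial in $-\eta_2,-\eta_3$ with non-negative coefficients. Therefore
\[
T^{(w)}(\varphi)=\sum_{v\in I}\varepsilon^{w-\omega(v)}\big(C_v+O(\varepsilon)\big)\,T'_{w-v}(\eta).
\]
Here $I$ is the set of weights $v$ of $T_\mu$ with $T'_{w-v}\ne0$. By Lemma~\ref{lem:two}, $I$ is a progression of difference $2$, from which the point $v_0=w-(3L-2)$ is removed if $l=m$. It is non-empty: $T_\mu$ has at least two weights, so if $v_0$ is removed, then $v_0-2$ or $v_0+2$ remains.

By Lemma~\ref{lem:uni} there are two possibilities. Either $\omega$ has a unique maximum on $I$, and then the lowest power of $\varepsilon$ has the non-zero coefficient $C_vT'_{w-v}(\eta)$. Or $l=m$ and the maximum is attained exactly at $v_0-2$ and $v_0+2$. Then the coefficient is
\[
C_{v_0-2}\,T'_{3L}(\eta)+C_{v_0+2}\,T'_{3L-4}(\eta).
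\]
This is non-zero, because only the second summand involves $\eta_4$ or $\eta_5$.\qed

\begin{remark}
The results extend to weighted Hurwitz numbers as in \cite{HOW}. Take $m=0$ and replace $[\pi_j]$ by $\gamma_j[\pi_j]$ in the definition of $T_l^\le$. Suppose that $\gamma_j>0$ for all $j$, or that $(-1)^{j-1}\gamma_j>0$ for all $j$. The signs in Lemma~\ref{lem:blocks} are then those of $T_l^\le$ or of $T_l^<$ respectively. So the same proofs give Theorem~\ref{thm:A} (with $l!/\gamma_1^l$ in place of $l!$), Theorem~\ref{thm:B}(2) or (3) respectively, and Theorem~\ref{thm:C} with no exceptional case. This covers the weight functions $\prod_i(1-c_iz)^{-1}$ and $\prod_i(1+c_iz)$ for any non-zero summable sequence $c_i\ge0$.
\end{remark}

\appendix
\section{Examples}\label{sec:ex}
The first instances of Theorem~\ref{thm:pos} are $K_{(2)}=-Q_3$ and
\[
K_{(3)}=-2Q_4+\tfrac12Q_2^2-\tfrac38Q_2-\tfrac9{640},\qquad K_{(2,2)}=-3Q_4+\tfrac12Q_2^2-\tfrac13Q_2-\tfrac1{90}.
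\]
For the single profile $(3)$, the alternating signs of Theorem~\ref{thm:B}(1) are visible in
\[
H_{0,0,0}((3))=\tfrac1{384}E_2^2-\tfrac1{960}E_4-\tfrac1{64}E_2+\tfrac9{640}.
\]

The smallest gap occurs in genus $3$. We have $T_2^\le T_2^<=\frac14\big(y_3^4-(2y_4-y_2/12)^2\big)$. By Lemma~\ref{lem:sign}, the weights of $H_{0,2,2}()$ are exactly $4,6,8,12$.

Maximal depth does not persist for general triply mixed series. Take the single profile $(2,2)$, with $l=5$, $m=4$ and any odd $k$. By Lemma~\ref{lem:blocks}(3),
\[
5!\,4!\,H_{w_+-2}=\kappa\big(y_3^{k+9}\,[Q_4+\tfrac12Q_2^2]\big).
\]
By \eqref{eq:coef}, the coefficient of $q^2$ is $2\ev_{(2)}(Q_4+\frac12Q_2^2)>0$, so this component is non-zero. But $\theta(Q_4+\frac12Q_2^2)=0$, so by \eqref{eq:zagier} and \eqref{eq:kappa} it does not have maximal depth.

\end{document}
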